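# A floating law for the zero-energy Landau level in graphene with substrate-induced sublattice disorder

Claude

*Autonomous unpublished manuscript*

We prove that the zeroth Landau level (LL) of monolayer graphene can float up with decreasing magnetic field $B$ when a random substrate potential acts on one sublattice, and we determine how it floats. Up to logarithmic factors, the critical energy of the electron-like level is a *trimmed mean* of the potential: the average left after discarding the strongest sites, one per flux quantum. The result holds on the honeycomb lattice for any distribution of independent repulsive site energies, in the presence of weak background disorder. For dilute impurities of density $n_i$ it gives a transition from an Anderson insulator to the $\nu=2$ quantum Hall (QH) state at fixed Fermi energy, with critical field $hn_i/e$ up to logarithms. Broad distributions give power-law floating, including a $1/B$ law. Uniform sublattice symmetry breaking gives none.

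The Landau levels of clean graphene lie at [1]

$$E_N=\operatorname{sgn}(N)\,v_F\sqrt{2\hbar eB|N|},\tag{1}$$

so the $N=0$ level does not move with the field. Huang *et al.* [2] nevertheless observed a low-field insulator–QH transition in epitaxial graphene on SiC. They inferred that the electron-like half of this level rises through the Fermi energy $E_F$ as $B$ decreases, and attributed this to sublattice symmetry breaking by the substrate. However, a uniform sublattice potential only splits the level into two $B$-independent halves. It remains to be shown that a substrate potential can produce floating, and at what field and energy.

Floating was proposed by Khmelnitskii and Laughlin on scaling and gauge arguments [3], and small shifts due to LL mixing have been calculated for parabolic bands [4]. In graphene, a sigma-model analysis predicts that valley mixing splits the zeroth critical energy [5]. The closest work is the simulation of dilute sublattice impurities by Ortmann and Roche [6], who found critical states near the mean sublattice potential. Vacancies have also been simulated in a field [7], and at zero field those on one sublattice are known to open a gap [8]. Rigorous results establish delocalization somewhere in a disorder-broadened Landau or Chern band [9–11], but do not show that it floats. Here we bound the critical energy from both sides and prove the field-induced transition, without assuming localization at $B=0$. We know of no earlier proof of this transition in graphene and no earlier statement of the law below.

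Label the unit cells by $x\in\mathbb Z^2$ and measure energy in units of the hopping amplitude. Let $\phi\ge0$ be the number of flux quanta $h/e$ per cell. In the basis of sublattices A and B,

$$H=H_0+V+w,\qquad H_0=\begin{pmatrix}0&D\\D^*&0\end{pmatrix},\tag{2}$$

where $(Dg)(x)=g(x)+g(x-e_1)+e^{2\pi i\phi x_1}g(x-e_2)$. The background energies $w$ are uniform on $[-W,W]$ on all sites. The substrate energies $V_x$ act on sublattice A only and have an arbitrary common distribution on $[0,1/W]$. All these variables are independent, and $\langle\cdot\rangle$ denotes their average.

We use the fractional-moment criterion for localization [12,13]. For some $0<\alpha<1$, all sites $i,j$ and all $\eta\ne0$,

$$\big\langle|(H-E-i\eta)^{-1}(i,j)|^\alpha\big\rangle\le C_1e^{-|i-j|/\xi}.\tag{3}$$

Then $\sigma_{xy}$ at zero temperature and Fermi energy $E$ is an integer multiple of $2e^2/h$, spin included [14]. We call a point $(\phi,E)$ *critical* if it has no neighborhood on which (3) holds with common constants.

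Let $u(s)$ be the energy exceeded on a fraction $s$ of the A sites, and $\Delta(s)$ the trimmed mean:

$$u(s)=\inf\{y\ge0:\mathbb P(V_x>y)\le s\},\qquad \Delta(s)=\int_s^1u(s')\,ds',\tag{4}$$

with $\Delta(s)=0$ for $s\ge1$. As $s$ falls to zero, $\Delta(s)$ rises to $\langle V\rangle$.

**Theorem.** *Fix $0<\varepsilon<1/2$. There are constants $C_0,c_0>0$, depending only on $\varepsilon$, with the following property. Let $W\le c_0$, $\lambda=\ln(1/W)$, $K=C_0\lambda^2$, and*

$$E_-(\phi)=(1-\varepsilon)\sup_{\mu\ge\sqrt\phi}\min\{\Delta(K\mu^2),\mu\}-3W,$$

$$E_+(\phi)=(1+\varepsilon)\Delta(\phi/K)+K\phi\,u(\phi/K)+KW.\tag{5}$$

*Then (3) holds with common constants in the following three regions.*

1. *For $\phi\ge0$ and $3W\le E<E_-(\phi)$, where $\sigma_{xy}=0$.*
2. *For $0<\phi\le c_0/\lambda$ and $E_+(\phi)\le E\le c_0\sqrt\phi$, where $\sigma_{xy}=2e^2/h$.*
3. *For $0<\phi\le c_0/\lambda$ and $-c_0\sqrt\phi\le E\le-\varepsilon E_+(\phi)$, where $\sigma_{xy}=-2e^2/h$.*

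*Every path in the $(\phi,E)$ plane joining two of these regions contains a critical point.*

The proof is in the Supporting Information. At a flux where all three regions are nonempty, the hole-like level lies between $-\varepsilon E_+$ and $3W$. The electron-like level has at least one critical energy $E_c$, and all of them lie in $[E_-,E_+]$. Since $s\,u(s)\le2\Delta(s/2)$,

$$(1-\varepsilon)\,\Delta(K\phi)-3W\;\le\;E_c(\phi)\;\le\;3K^2\Delta(\phi/2K)+KW.\tag{6}$$

This is the floating law, $E_c\sim\Delta(\phi)$ up to logarithms.

The physical picture starts from a known fact: a lowest-LL wave function has one zero per flux quantum, and can use these zeros to avoid point impurities [15]. In our setting it avoids the strongest sites and averages over the rest. A weaker field supplies fewer zeros, so stronger sites enter the average and the level rises. Three cases illustrate the law.

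*Dilute impurities.* Let $V_x=U$ with probability $p$ and $V_x=0$ otherwise, so that $\Delta(s)=U\max(p-s,0)$. Take $p$ small, $W=p^2$ and any $1\le U\le p^{-2}$. Set $E_g=\min\{pU,\sqrt{\varepsilon p/K}\}$. The choice $\mu^2=\varepsilon p/K$ gives $E_->(1-2\varepsilon)E_g$ for $\phi\le\varepsilon p/K$, while $E_+=Kp^2$ for $\phi\ge Kp$. Hence, for every Fermi energy in the range $Kp^2\le E_F\le(1-2\varepsilon)E_g$,

$$\sigma_{xy}=0\quad(0\le\phi\le\varepsilon p/K),\qquad \sigma_{xy}=2e^2/h\quad(Kp\le\phi\le c_0/\lambda).\tag{7}$$

A critical point crosses $E_F$ between these intervals. The critical field therefore equals $hn_i/e$ within a factor of order $\ln^2(1/p)$. At $B=0$, $E_F$ lies in a mobility gap and not in a spectral gap, because arbitrarily large, nearly clean regions occur.

*Broad distributions.* Let $\mathbb P(V_x>y)=(v/y)^\gamma$ for $v\le y<1/W$, with $0<\gamma<1$ and $W=v^2$. Then $u(s)=\min\{vs^{-1/\gamma},1/W\}$. Take $\phi=v^\beta$ with $0<\beta<2\gamma/(2-\gamma)$, which makes $v\phi^{1-1/\gamma}$ smaller than $\sqrt\phi$ by a power of $v$. As $v\to0$, Eq. (6) gives

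$$E_c=v\,\phi^{\,1-1/\gamma}\quad\text{up to powers of }\ln(1/v).\tag{8}$$

For $\gamma=1/2$ this is $E_c\propto1/B$. The exponent matches that of Ref. 3, although the mechanism is different.

*Narrow distributions.* Suppose $V_x\le V_{\max}$, $K\phi V_{\max}\le\varepsilon\langle V\rangle$ and $\langle V\rangle\le\sqrt\phi$. Then (5) gives

$$E_-\ge(1-2\varepsilon)\langle V\rangle-3W,\qquad E_+\le(1+2\varepsilon)\langle V\rangle+KW.\tag{9}$$

The level stays at the mean potential throughout this range of fields. This covers uniform symmetry breaking, and it is the behavior reported for the model of Ref. 6. Floating in a quantizing field thus requires rare sites that carry a substantial share of the mean.

The most disordered sample of Ref. 2 has its transition near 4 T. Taking $B_c\sim hn_i/e$ would give $n_i\sim10^{15}\,\mathrm m^{-2}$. This is only an order-of-magnitude reading, since our constants are not optimized. The theorem concerns noninteracting electrons at fixed $E_F$, an idealization of Fermi-level pinning by the substrate [16]. It does not prove uniqueness of $E_c$, the semicircle law, or unbounded floating as $B\to0$.

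In conclusion, the floating inferred in Ref. 2 occurs in a microscopic model of graphene and follows the trimmed mean of the sublattice potential. For dilute impurities it produces an insulator–QH transition when there is about one flux quantum per impurity.

ASSOCIATED CONTENT

Supporting Information (below): quoted results; the clean lattice; self-averaging; sparse defects; proofs for the insulator and the plateaus.

---

# Supporting Information

**Conventions and quoted results**

The letters $C,c$ denote positive absolute constants that may change from line to line. We take $W$ small, use the maximum norm on $\mathbb Z^2$, and write $L=DD^*$.

Following Combes and Thomas [19], we write $O_a=e^{a\varrho}Oe^{-a\varrho}$ for an operator $O$, where $\varrho$ is any bounded real function of the cell with Lipschitz constant 1. Our bounds are uniform in $\varrho$. Potentials are unchanged by this conjugation, and $\|(H_0)_a-H_0\|\le Ca$ for $0\le a\le1$.

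We use four published results.

(Q1) If the energies at sites $i,j$ contain independent terms uniform on $[-W,W]$, then at any nonreal energy the Green function obeys $\mathbb P(|G(i,j)|>y)\le C/(Wy)$. This holds uniformly in all other variables [12,13].

(Q2) Consider a bounded nearest-neighbor Hamiltonian that is ergodic under the magnetic translations of a finite cell. The bound (3) implies exponential decay of $\langle|\Pi(i,j)|\rangle$ for the Fermi projection $\Pi$. The trace per unit cell of $2\pi i\,\Pi[[x_1,\Pi],[x_2,\Pi]]$ is then an integer, equal to $\sigma_{xy}/(2e^2/h)$ [14].

(Q3) Let $Z$ be a sum of independent centered Hermitian $d\times d$ matrices $Z_k$ with $\|Z_k\|\le r$, and let $v=\|\sum_k\langle Z_k^2\rangle\|$. Then $\mathbb P(\|Z\|\ge y)\le2d\exp[-y^2/(2v+2ry/3)]$ [18].

(Q4) For small $\phi>0$, $H_0$ has $\sigma_{xy}=\pm2e^2/h$ in the gaps just above and below its zeroth Landau band [10, Proposition 1.1]. We choose the orientation so that the upper gap has the plus sign.

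As in Ref. 17, $\sigma_{xy}$ is constant along a path on which the matrix elements and $E$ vary continuously and (3) holds uniformly. Indeed, by (3) and Fatou's lemma, $E$ is almost surely not an eigenvalue at any given point of the path. So $\Pi$ is almost surely strongly continuous there. The decay in (Q2) and dominated convergence make the integer continuous. A spectral gap that stays open is a special case.

A path without critical points has uniform constants by compactness, taking the smallest $\alpha$. This proves the last assertion of the theorem once the three regions are established.

**The zeroth level of the clean lattice**

Flatness of this band is known from semiclassical analysis [10]. We give a direct proof of the form we need.

**Lemma 1.** *For small $\phi>0$, the spectrum of $H_0$ in $[-\sqrt\phi,\sqrt\phi]$ lies in $[-\delta,\delta]$, where $\delta=e^{-c/\phi}$.*

*Proof.* Fourier transformation in $x_2$ gives chains with

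$$(Dg)_n=(1+e^{i\theta_n})g_n+g_{n-1},\qquad\theta_n=k+2\pi\phi n.$$

Put $t(\theta)=|1+e^{i\theta}|$ and $t_n=t(\theta_n)$. The inequality $(tx-y)^2\ge(t^2-t)x^2+(1-t)y^2$ gives

$$\|D^*f\|^2\ge\sum_n[(t_n-1)^2+t_n-t_{n-1}]\,|f_n|^2,$$

$$\|Dg\|^2\ge\sum_n[(t_n-1)^2+t_n-t_{n+1}]\,|g_n|^2.\tag{S1}$$

Both brackets exceed $1/9$ where $|t_n-1|\ge1/2$. Elsewhere $|t'|>0.66$. Hence the first bracket is at least $3\phi$ for all $\theta_n\in[\pi,2\pi)$, and the second is at least $3\phi$ for all $\theta_n\in[0,\pi)$.

Let $|E|\le\sqrt\phi$ be in the spectrum of a chain, and let $\kappa$ be a small constant. Choose a unit vector $\psi=(f,g)$ with $\|(H_0-E)\psi\|\le e^{-2\kappa/\phi}$. Fix a periodic Lipschitz function $0\le F(\theta)\le1$ that vanishes where $|t-1|<1/2$ and equals 1 near $\theta=0,\pi$. For $\psi'=(e^{\kappa F/\phi}-1)\psi$, Eq. (S1) and a commutator estimate give

$$(\tfrac13-\sqrt\phi)\|\psi'\|\le\|(H_0-E)\psi'\|\le C\kappa(\|\psi'\|+1)+e^{-\kappa/\phi}.$$

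Thus $\|\psi'\|\le1$. The part of $\psi$ near $\theta=0,\pi$ therefore has norm $O(\omega)$, where $\omega=e^{-\kappa/\phi}$.

The restrictions $\psi^+$ to $[\pi,2\pi)$ and $\psi^-$ to $[0,\pi)$ consequently obey $\|(H_0-E)\psi^\pm\|\le C\omega$. Then $\|(DD^*-E^2)f^+\|\le C\omega$, and (S1) gives $\|f^+\|\le C\omega/\phi$. It follows that

$$|E|\,\|g^+\|\le\|D^*f^+\|+C\omega\le C\omega/\phi.$$

The same argument bounds $\|g^-\|$ and $|E|\,\|f^-\|$. Since $\|\psi\|=1$, we obtain $|E|\le C\omega/\phi$. ∎

**Self-averaging of the weaker sites**

Let $W\le\mu\le1$ and $\phi\le\mu^2$. Divide the lattice into blocks of $\ell\times\ell$ cells, with $\ell=\lceil1/\mu\rceil\le2/W$.

**Lemma 2.** *Let $X_x\in[0,u]$ be independent and identically distributed on sublattice A, with mean $M$, and let $0<\varepsilon_1<1$. There is a translation-invariant rule that labels each block typical or atypical from its own $X_x$. A block is atypical with probability at most $W^{10}$. For every union $S$ of typical blocks,*

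$$\pm(X-M)1_S\le\rho\,(1+L/\mu^2),\qquad\rho=\varepsilon_1M+C\lambda^2\mu^2u/\varepsilon_1.\tag{S2}$$

*Proof.* Put $\Gamma=(L+\mu^2)^{-1}$. We first show that $\Gamma(x,x)\le C\lambda$. At zero flux this follows by integrating $(|1+e^{ik_1}+e^{ik_2}|^2+\mu^2)^{-1}$, whose first term has two quadratic zeros.

At nonzero flux, magnetic translations reduce the claim to $x=0$. Let $\chi(x)=\max(0,1-\mu|x|)$. On its support the hopping phases are within $2\pi\mu$ of 1, so

$$\|D^*_{\phi=0}\chi f\|\le\|D^*f\|+C\mu\|f\|.$$

The zero-flux bound applied to $\chi f$ gives $|f(0)|^2\le C\lambda\,(f,(L+\mu^2)f)$. Taking $f=\Gamma\delta_0$ proves the claim.

For a block $b$, consider

$$Z_b=\Gamma^{1/2}(X-M)1_b\,\Gamma^{1/2}.$$

This is a sum of independent centered rank-one operators on a fixed space of dimension at most $4/W^2$. Their norms are at most $r=C\lambda u$. Since $\langle(X_x-M)^2\rangle\le uM$ and $\|\Gamma\|\le\mu^{-2}$, their variance parameter is $v\le rM/\mu^2$. By (Q3), except with probability $W^{10}$,

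$$\mu^2\|Z_b\|\le\rho':=C\big(\sqrt{\lambda^2\mu^2uM}+\lambda^2\mu^2u\big).$$

Call $b$ typical when this holds. Magnetic translations show that the rule is the same in every block.

Let $\chi_b$ equal 1 on $b$, vanish beyond the neighboring blocks, and have Lipschitz constant at most $\mu$. For typical $b$,

$$|(f,(X-M)1_bf)|\le\rho'\big(\|\chi_bf\|^2+\mu^{-2}\|D^*\chi_bf\|^2\big).$$

The supports overlap boundedly and $\|[D^*,\chi_b]\|\le C\mu$. The sum over $b$ is therefore at most $C\rho'(f,(1+L/\mu^2)f)$. The arithmetic–geometric mean inequality gives (S2). ∎

**Sparse defects**

The next lemma allows $V$ to be arbitrary on rare blocks. It adapts the self-avoiding-walk form of the fractional-moment method [13]. The small exponent $\alpha=1/\lambda$ turns every fixed power of $1/W$ into a constant.

**Lemma 3.** *Label blocks of side $\ell\le2/W$ good or bad. Let $\tilde V\in[0,1/W]$ be a potential equal to $V$ on good blocks. Assume that the label of a block and $\tilde V$ on it are fixed functions of $V$ on that block. Suppose that, for some $0<a\le1/\ell$,*

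$$\big\|(H_0+\tilde V+w'-E-i\eta)^{-1}_a\big\|\le1/W\tag{S3}$$

*for every realization, every real $\eta$ and every real potential $|w'|\le W$.*

*If a block is bad with probability $q\le c(a\ell/\lambda)^2$, then $H$ obeys (3) with $\alpha=1/\lambda$, $\xi=2\lambda/a$ and an absolute $C_1$. Its Hall conductivity is that of $H_0+\tilde V$.*

*Proof.* We treat $H_t=H_0+\tilde V+t(V-\tilde V)+w$ for all $0\le t\le1$. First fix $V$. Let $R$ be the resolvent of $H_0+\tilde V+w1_{\rm good}$ at $E+i\eta$, with $\eta\neq0$. Choosing $\varrho$ as a truncated distance in (S3) gives

$$\|1_bR1_{b'}\|^\alpha\le Ce^{-\alpha a\ell|b-b'|}.\tag{S4}$$

For a bad block put $J_b=[t(V-\tilde V)+w]1_b$, so that $\|J_b\|\le2/W$. For a finite set $\Omega$ of bad blocks, let $G_\Omega$ be the resolvent with $\sum_{b\in\Omega}J_b$ added. Two uses of the resolvent identity give

$$G_\Omega=R-\sum_{b\in\Omega}R\,\tau(\Omega,b)\,G_{\Omega\setminus b},\qquad\tau(\Omega,b)=J_b-J_bG_\Omega J_b.$$

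Iterating,

$$G_\Omega=\sum_{k\ge0}(-1)^k\sum_{b_1,\dots,b_k\in\Omega\ \rm distinct}R\tau_1R\tau_2\cdots\tau_kR,\tag{S5}$$

where $\tau_j=\tau(\Omega\setminus\{b_1,\dots,b_{j-1}\},b_j)$ is supported on $b_j$.

A block has at most $8/W^2$ sites. By (Q1) and a union bound over its pairs of sites,

$$\mathbb P(\|\tau_j\|>yW^{-9})\le C/y.$$

Here only $w$ on $b_j$ is random, and the bound is uniform in all other variables. Since $W^{-\alpha}=e$ and $\alpha\le1/2$, the corresponding average of $\|\tau_j\|^\alpha$ is at most $C$.

The operator $R$ does not depend on $w$ in bad blocks, and $\tau_j$ does not depend on $w$ in $b_1,\dots,b_{j-1}$. Averaging over $w$ in $b_1,b_2,\dots$, in that order, therefore bounds the average of $\prod_j\|\tau_j\|^\alpha$ by $C^k$.

Take for $\Omega$ the bad blocks in a large box, and now average over $V$. Any $k$ distinct blocks are all bad with probability $q^k$. Use $|\sum z_j|^\alpha\le\sum|z_j|^\alpha$ in (S5). Spend half the decay in (S4) on the distance between the endpoints, and the other half on the sums over $b_j$. This gives

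$$\big\langle\|1_bG_\Omega1_{b'}\|^\alpha\big\rangle\le Ce^{-\alpha a\ell|b-b'|/2}\sum_{k\ge0}\big[Cq(\lambda/a\ell)^2\big]^k.$$

The series converges by hypothesis. Strong resolvent convergence and Fatou's lemma remove the box.

Thus (3) holds uniformly in $t$, and $\sigma_{xy}$ is the same at $t=1$ and $t=0$. At $t=0$, (S3) keeps a gap open as $w$ is scaled to zero. ∎

**The low-field insulator**

Let $3W\le E<E_-(\phi)$. Choose $\mu\ge\sqrt\phi$ such that

$$E<(1-\varepsilon)M-3W,\qquad M=\min\{\Delta(K\mu^2),\mu\}.$$

Then $\mu\ge W$ and $s:=K\mu^2<1$. Put $u=M/s$.

We claim that $\langle\min(V,u)\rangle\ge M$. Recall that $V_x$ has the law of $u(s')$ with $s'$ uniform on $(0,1)$. If $u\ge u(s)$, the range $s'>s$ contributes $\Delta(s)\ge M$. Otherwise the range $s'<s$ contributes $su=M$.

Hence a multiple $X$ of $\min(V,u)$ has mean exactly $M$ and satisfies $0\le X\le\min(V,u)$. Apply Lemma 2 with $\varepsilon_1=\varepsilon/2$. Since $\lambda^2\mu^2u=M/C_0$, we have $\rho\le\varepsilon M$ when $C_0$ is large.

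Call the typical blocks good. Set $\tilde V=V$ on them and $\tilde V=M$ on the remaining A sites. Then

$$\tilde V\ge M-\varepsilon M(1+L/\mu^2).\tag{S6}$$

For $0<E'<(1-\varepsilon)M$, eliminating sublattice B from $H_0+\tilde V-E'$ leaves

$$\tilde V-E'+\frac L{E'}\ \ge\ (1-\varepsilon)M-E'+\Big(\frac1{E'}-\frac{\varepsilon M}{\mu^2}\Big)L.$$

The right side is bounded below by a positive number, because $M\le\mu$. Thus $H_0+\tilde V$ has no spectrum in $(0,(1-\varepsilon)M)$.

After adding $w'$, the spectrum is still at distance at least $2W$ from $E$. Conjugation with $a=cW$ changes the operator by at most $W$, which proves (S3). Since $q\le W^{10}$, Lemma 3 applies.

To find $\sigma_{xy}$, interpolate linearly from $\tilde V$ to the constant $M$ on A. This preserves (S6), and hence the gap. Then scale $D$ to zero, which preserves the gap $(0,M)$. The resulting decoupled sites have $\sigma_{xy}=0$. This proves the assertion for region 1.

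**The quantum Hall plateaus**

The simple conjugation estimate above would give a decay rate proportional to the distance from the spectrum. Tolerating nearly one defect per flux quantum requires the faster rate $\sqrt\phi$.

**Lemma 4.** *For $0<\varepsilon_1<1$ there are constants $c_1,c_2,C_2>0$, depending only on $\varepsilon_1$, with the following property. Let $0<\phi\le c_1/\lambda$ and $m\ge C_2W$. Let $\tilde V$ be a potential on A with $0\le\tilde V\le m(1+L/\phi)$. If*

$$\operatorname{dist}(E,[0,m])\ge\varepsilon_1m,\qquad|E|\le c_1\sqrt\phi,$$

*then (S3) holds with $a=c_2\sqrt\phi$.*

*Proof.* Let $z=E+i\eta$, and choose $c_2\ll c_1\ll\varepsilon_1^2$. If $|\eta|\ge c_1\sqrt\phi$, the conjugated resolvent has norm at most $2/|\eta|\le2/(\varepsilon_1m)\le1/W$. We may therefore assume

$$\varepsilon_1m\le|z|\le2c_1\sqrt\phi.$$

Let $P$ project onto the band $[-\delta,\delta]$ of Lemma 1. Define

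$$N=(H_0^2+\phi)^{1/2},\qquad Y=\tilde V^{1/2}.$$

The hypothesis gives $\|YN^{-1}\|^2\le m/\phi$.

On the circle $|\zeta|=\sqrt\phi/2$, the resolvent $G_0(\zeta)=(H_0-\zeta)^{-1}$ obeys $\|NG_0\|\le C$ and $\|G_0\|\le C/\sqrt\phi$. The Neumann series in $(H_0)_a-H_0$ then gives

$$\|N[(G_0)_a-G_0]N\|\le Ca.\tag{S7}$$

Flatten the zeroth band by replacing $H_0$ with $H'=H_0(1-P)$. Its resolvent is

$$R'=-\frac Pz+(1-P)G_0(z)=\frac1{2\pi i}\oint G_0(\zeta)\,\frac{\zeta\,d\zeta}{z(\zeta-z)}.$$

By (S7), $\|N(R'_a-R')N\|\le Ca\sqrt\phi/|z|$. Also $\|NR'\|\le C\sqrt\phi/|z|$. Hence

$$\|R'_a\|\le C/|z|,\qquad\|YR'_a\|+\|R'_aY\|\le C\sqrt m/|z|.\tag{S8}$$

The operator $Y$ is supported on A. Between A sites, $(1-P)G_0(z)$ equals $z(1-P)(H_0^2-z^2)^{-1}$. Multiplied by $N$ on both sides, the latter has norm at most $C|z|$. Therefore

$$\Big\|YR'_aY+\frac{YPY}z\Big\|\le\frac{Cm}\phi\Big(\frac{a\sqrt\phi}{|z|}+|z|\Big)\le\frac{C(c_2+c_1^2)}{\varepsilon_1}\le\frac{\varepsilon_1}8.\tag{S9}$$

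The self-adjoint operator $YPY$ has spectrum in $[0,m(1+\delta^2/\phi)]$, and $\delta^2/\phi\le\varepsilon_1/2$. The assumption on $E$ thus gives $\|(1-YPY/z)^{-1}\|\le4/\varepsilon_1$. With (S9),

$$\|(1+YR'_aY)^{-1}\|\le8/\varepsilon_1.$$

Insert this bound and (S8) in the identity

$$(H'+\tilde V-z)^{-1}_a=R'_a-R'_aY(1+YR'_aY)^{-1}YR'_a.$$

The norm is at most $C/(\varepsilon_1^3m)$, which is at most $1/(4W)$ when $C_2$ is large.

It remains to restore $H_0P$ and $w'$. We have $\|H_0P\|\le\delta$. The representation $H_0P=-(2\pi i)^{-1}\oint\zeta G_0(\zeta)\,d\zeta$ gives $\|(H_0P)_{2a}\|\le C\sqrt\phi$. The three-lines theorem in the conjugation parameter yields

$$\|(H_0P)_a\|\le(C\delta\sqrt\phi)^{1/2}\le W,$$

because $\delta\le W^3$ for $\phi\le c_1/\lambda$. The omitted terms thus have conjugated norm at most $2W$. A final Neumann series proves (S3). ∎

Now let $(\phi,E)$ lie in region 2 or 3, which implies $\sqrt\phi\ge W$. Set

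$$\varepsilon_1=\varepsilon/3,\qquad\mu=\sqrt\phi,\qquad s=\phi/K,\qquad u=u(s).$$

Apply Lemma 2 to $X=\min(V,u)$, whose mean is $M=\Delta(s)+su$. Call a block bad if it is atypical or contains a site with $V_x>u$. Then

$$q\le W^{10}+\ell^2s\le5/K.$$

Set $\tilde V=V$ on good blocks and $\tilde V=M$ on the remaining A sites. By (S2),

$$0\le\tilde V\le(M+\rho)(1+L/\phi).$$

Put $m=E_+/(1+\varepsilon_1)$. For large $C_0$, definition (5) gives $m\ge M+\rho$ and $m\ge C_2W$. In both regions $\operatorname{dist}(E,[0,m])\ge\varepsilon_1m$. With $c_0\le c_1$, Lemma 4 gives (S3), and $c_2\le a\ell\le2c_2$. The condition of Lemma 3 follows from $5/C_0\le c\,c_2^2$, which holds for large $C_0$.

Thus $H$ is localized at $E$ and has the Hall conductivity of $H_0+\tilde V$. Scaling $\tilde V$ to zero preserves the hypotheses of Lemma 4, so the gap stays open. At the end of this path $\delta<|E|\le\sqrt\phi$, and (Q4) gives $\sigma_{xy}=\operatorname{sgn}(E)\,2e^2/h$.

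In all three regions $\alpha=1/\lambda$ and $a$ is at least a constant times $W$, so (3) holds with common constants. This completes the proof of the theorem. ∎
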